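\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{enumerate}
\usepackage{amsmath,amsthm,amssymb,mathtools,mathrsfs}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\di}{\mathrm{d}}
\newcommand{\Hil}{\mathcal{H}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\DS}{\mathcal{D}_{\mathcal{S}}}
\newcommand{\Pol}{\mathscr{P}}
\newcommand{\spt}{\mathfrak{M}}
\newcommand{\rw}{\mathcal{W}}
\newcommand{\ccs}{\mathcal{C}_\mathrm{c}^\infty}
\newcommand{\affil}{\mathrel{\eta}}
\newcommand{\normord}[1]{{:}#1{:}}
\DeclareMathOperator{\dom}{dom}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\numberwithin{equation}{section}

\title{A short proof of the quantum $L^4$ inequality in thermal states}
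\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The local density of the Liouvillian is a difference of two energy densities, one for a thermal system and one for its heat bath. Why should its averages be bounded on one side only? Bostelmann, Cadamuro and Sangaletti showed that this happens when state vectors are measured in the noncommutative $L^4$ norm. We give a short, self-contained proof of their result, both in its model-independent form and for the free scalar field on Minkowski space and on the Rindler wedge. It rests on one Cauchy--Schwarz inequality and one Fourier identity.
\end{abstract}

\section{Introduction}\label{sec:intro}

The energy density $h$ of a quantum field takes negative expectation values \cite{EGJ65}, but for free fields its averages $h(f)$, $f=g^2$, obey state-independent lower bounds, known as quantum energy inequalities (QEIs); see \cite{Few12} for a review. In thermal equilibrium, time translations are generated by the Liouvillian. Its density is
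\begin{equation}
  \ell(f)=h(f)-Jh(f)J,
\end{equation}
where $J$ is the modular conjugation of the equilibrium vector $\Omega$, and the second term belongs to the heat bath \cite{HHW67}. The QEI for $h(f)$ bounds this term from the wrong side.

Building on the thesis \cite{San}, Bostelmann, Cadamuro and Sangaletti \cite{BCS25} found that the bath term is controlled by the noncommutative $L^4$ norm $\|\cdot\|_4$. Their main result is that \emph{$\ell(f)$ has a lower $L^4$ bound and no upper one}. It consists of a model-independent theorem, which transfers this property from $h(f)$ to $\ell(f)$, and of two theorems for the free scalar field, in a thermal state and on the Rindler wedge \cite[Theorems 3.4, 4.2 and 5.1]{BCS25}. Their proof needs Fock space estimates showing that $h(f)$ is an operator affiliated with the observable algebra, an extension of modular identities to unbounded operators, known QEIs for Hadamard states, and a scaling analysis in each example.

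Here we prove all three theorems without these ingredients. Let us sketch the idea. By Fourier inversion, $h(f)$ is an integral of squares $X_s^\dagger X_s$ of \emph{linear} fields, minus a constant. The constant cancels in $\ell(f)$, so that
\begin{equation}\label{eq:idea}
  (\psi,\ell(f)\psi)=\int\|X_s\psi\|^2\,\di s-\int\|X_sJ\psi\|^2\,\di s .
\end{equation}
By the Cauchy--Schwarz inequality, the second integral is at most $\|\psi\|_4^2\int\|X_s^\dagger X_s\Omega\|\,\di s$, and Wick's theorem shows that this is finite. The first integral is positive, which gives the lower bound. In a coherent state it grows quadratically with the amplitude while the $L^4$ norm stays equal to $1$, which excludes an upper bound. The density is only ever needed as a sesquilinear form.

Most of the individual tools are known. The Cauchy--Schwarz step, the use of spectral cutoffs and the lightcone decomposition of the boost density come from \cite{BCS25,San}. We apply the first of these to bounded operators only, and read it as a variational formula for the $L^4$ norm; that formula is an instance of H\"older duality \cite{AM82}. Writing a Wick square as an integral of squares is the standard route to QEIs \cite{FE98,Few00}, and we use the spacetime version of \cite{FS08}. That coherent states carry arbitrarily large classical energy is folklore. Our contribution is to let the single identity \eqref{eq:idea} do all the work, for system and bath, for both bounds, and in both examples. The $L^4$ norm has since been used to estimate relative entropies \cite{FS26}, but we know of no later proof of the inequality.

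The article is organized as follows. Section~\ref{sec:l4} contains the estimates for the $L^4$ norm, and Section~\ref{sec:split} derives the model-independent theorem. Section~\ref{sec:free} treats the two free field examples together, and Section~\ref{sec:concl} concludes. Appendix~\ref{app:lp}, which the main proof does not use, shows that the exponent $4$ can be lowered to any $p>2$.

\section{Quantum \texorpdfstring{$L^4$}{L4} inequalities}\label{sec:l4}

Let $\M$ be a von Neumann algebra on $\Hil$ with a cyclic and separating unit vector $\Omega$ and modular objects $\Delta$, $J$. From Tomita--Takesaki theory \cite[Sec.~2.5]{BR} we use that $\Delta$ is injective, $J\M J=\M'$, $J\Omega=\Omega$, and $\Delta^{1/2}B\Omega=JB\Omega$ for $B=B^*\in\M$.

As in \cite{BCS25}, the space $L^4=L^4(\M,\Omega)$ is the completion of $\M\Omega$ with respect to
\begin{equation}\label{eq:norm}
  \|A\Omega\|_4\coloneqq\|\Delta^{1/4}A^*A\Omega\|^{1/2},\qquad A\in\M .
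\end{equation}
This expression is homogeneous and vanishes only for $A=0$. We will see in a moment that it is a norm and that $L^4\subset\Hil$.

\begin{definition}[\cite{BCS25}]
Let $\D\subset L^4$ be a subspace which is dense in $\Hil$. A hermitean form $T$ on $\D\times\D$ fulfills a \emph{nontrivial quantum $L^4$ inequality} if the quotient $(\psi,T\psi)/\|\psi\|_4^2$, $\psi\in\D\setminus\{0\}$, is bounded below and unbounded above.
\end{definition}

\begin{lemma}\label{lem:cs}
For $A,C\in\M$,
\begin{equation}\label{eq:cs}
  \|A\Omega\|_4^2\le\|A^*A\Omega\|
  \qquad\text{and}\qquad
  \|CJA\Omega\|\le\|C\Omega\|_4\,\|A\Omega\|_4 .
\end{equation}
The second inequality is an equality for $C=A$.
\end{lemma}
\begin{proof}
We have $\|A\Omega\|_4^4=(A^*A\Omega,JA^*A\Omega)$ and, since $JC^*CJ$ commutes with $A$,
\begin{equation*}
  \|CJA\Omega\|^2=(A\Omega,JC^*CJA\Omega)=(A^*A\Omega,JC^*C\Omega)=(\Delta^{1/4}A^*A\Omega,\Delta^{1/4}C^*C\Omega).
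\end{equation*}
Apply the Cauchy--Schwarz inequality to both expressions.
\end{proof}

By the lemma, \eqref{eq:norm} is the restriction to $\M\Omega$ of
\begin{equation}\label{eq:sup}
  \|\psi\|_4\coloneqq\sup\big\{\|CJ\psi\| : C\in\M,\ \|C\Omega\|_4\le1\big\},\qquad\psi\in\Hil .
\end{equation}
This is a supremum of continuous seminorms, hence subadditive and lower semicontinuous, and $C=1$ gives $\|\psi\|\le\|\psi\|_4$. The vectors with $\|\psi\|_4<\infty$ therefore form a Banach space: a Cauchy sequence converges in $\Hil$, and then in $\|\cdot\|_4$ by lower semicontinuity. Thus $L^4$ is the closure of $\M\Omega$ in this subspace of $\Hil$, and $\|CJ\psi\|\le\|C\Omega\|_4\|\psi\|_4$ for all $\psi\in L^4$.

We now pass to unbounded operators. A closed, densely defined operator $A$ is \emph{affiliated} with $\M$, written $A\affil\M$, if $BA\subset AB$ for all $B\in\M'$. In this case the spectral projections $E_n$ of $|A|$ for $[0,n]$ and the operators $AE_n$ lie in $\M$ \cite[Lemma~2.5.8]{BR}. For $\xi\in\dom A$ one has $AE_n\xi\to A\xi$ and $\|AE_n\xi\|\le\|A\xi\|$.

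\begin{lemma}\label{lem:affil}
\begin{enumerate}[(a)]
\item If $A\affil\M$ and $\Omega\in\dom A^*A$, then $A\Omega\in L^4$ and $\|A\Omega\|_4^2\le\|A^*A\Omega\|$.
\item If $T\affil\M$ is symmetric and $\Omega\in\dom T$, then for every $\psi\in L^4$ with $J\psi\in\dom T$,
\begin{equation*}
  |(J\psi,TJ\psi)|\le\|T\Omega\|\,\|\psi\|_4^2 .
\end{equation*}
\end{enumerate}
\end{lemma}
\begin{proof}
(a) By \eqref{eq:cs}, $\|AE\Omega\|_4^2\le\|EA^*A\Omega\|$ for $E=E_n$ and for $E=E_n-E_m$, $n>m$. Hence $AE_n\Omega$ is a Cauchy sequence in $L^4$. Its limit is $A\Omega$, and the bound passes to the limit.

(b) Let $E_n$ now refer to $|T|$, and set $B_n\coloneqq E_nTE_n$, a selfadjoint element of $\M$. With $C=|B_n|^{1/2}$,
\begin{equation*}
  |(J\psi,B_nJ\psi)|\le\|CJ\psi\|^2\le\|C\Omega\|_4^2\,\|\psi\|_4^2\le\|B_n\Omega\|\,\|\psi\|_4^2\le\|T\Omega\|\,\|\psi\|_4^2 .
\end{equation*}
Finally, $(J\psi,B_nJ\psi)=(E_nJ\psi,TE_nJ\psi)\to(J\psi,TJ\psi)$.
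\end{proof}

\section{System and heat bath}\label{sec:split}

In thermal field theory, $\M$ describes the system and $\M'$ the bath. A split Liouvillian density in the sense of \cite{BCS25} satisfies $\ell(f)=h(f)-\tilde h(f)$ in expectation values, where for real $f$ the operator $\tilde h(f)$ is symmetric and affiliated with $\M'$. Nothing else about these fields is needed, so we drop $f$ from the notation. The following statement contains \cite[Theorem~3.4]{BCS25}.

\begin{theorem}\label{thm:split}
Let $\tilde h\affil\M'$ be symmetric with $\Omega\in\dom\tilde h$, and let $\D\subset\dom\tilde h$ be a dense subspace of $\Hil$. Suppose that every vector in $\D$ has the form $A\Omega$ with $A\affil\M$ and $\Omega\in\dom A^*A$, or more generally that $\D\subset L^4$. Let $h$ and $\ell=h-\tilde h$ be hermitean forms on $\D\times\D$. Then $\ell$ fulfills a nontrivial quantum $L^4$ inequality if and only if $h$ does.
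\end{theorem}
\begin{proof}
Lemma~\ref{lem:affil}(a) gives $\D\subset L^4$. Part (b), with $T=J\tilde hJ$, shows that $(\psi,\ell\psi)/\|\psi\|_4^2$ and $(\psi,h\psi)/\|\psi\|_4^2$ differ by at most $\|\tilde h\Omega\|$.
\end{proof}

\section{The real scalar free field}\label{sec:free}

We consider the real scalar free field $\phi$ of mass $m>0$ on a spacetime $\spt$, in two situations. We write $\omega_{\mathbf k}=(\mathbf k^2+m^2)^{1/2}$.
\begin{enumerate}
\item[(T)] \emph{Thermal equilibrium.} Here $\spt=\R^4$, and $\Omega$ represents the quasifree KMS state at inverse temperature $\beta$. The space $\Hil$ is the Fock space over two copies of $L^2(\R^3)$ \cite{AW63}. We set $n_{\mathbf k}=(e^{\beta\omega_{\mathbf k}}-1)^{-1}$.
\item[(R)] \emph{The Rindler wedge.} Here $\spt=\rw=\{x:x^1>|x^0|\}$, and $\Omega$ is the Minkowski vacuum in the Fock space over $L^2(\R^3)$. We set $n_{\mathbf k}=0$.
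\end{enumerate}
In both cases $\Omega$ is the Fock vacuum, and $(\Omega,\phi(x)\phi(y)\Omega)=\int e^{-ik\cdot(x-y)}\,\di\mu(k)$, where $\mu$ is the measure on the two sheets of the mass hyperboloid given by
\begin{equation}\label{eq:mu}
  \int F\,\di\mu=\int\frac{\di^3\mathbf k}{(2\pi)^3\,2\omega_{\mathbf k}}\Big((1+n_{\mathbf k})F(\omega_{\mathbf k},\mathbf k)+n_{\mathbf k}F(-\omega_{\mathbf k},-\mathbf k)\Big).
\end{equation}
For real $u\in\ccs(\spt)$, we take $\phi(u)$ to be selfadjoint. The operators $e^{i\phi(u)}$ generate the von Neumann algebra $\M$, and the $\phi(u)$ generate the polynomial algebra $\Pol$, with involution $\dagger$. Let $\DS$ be the space of finite-particle vectors with Schwartz wave functions. We use the following standard facts \cite{AW63,BW75}, \cite[Sec.~5.2]{BR}.
\begin{enumerate}[(i)]
\item $\Omega$ is cyclic and separating for $\M$, and $\DS$ is invariant under $\Pol$ and $J$. Indeed, $J$ acts by complex conjugation, combined with the exchange of the two copies in case (T), and with $(k_2,k_3)\mapsto(-k_2,-k_3)$ in case (R).
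\item Wick's theorem holds. In particular, commutators of fields are scalars, and for real $u$ the distribution of $\phi(u)$ in $\Omega$ is a centred Gaussian.
\item For real $u,v$, the coherent vector $\xi=e^{i\phi(u)}\Omega$ lies in $\dom\phi(v)$, and $(\xi,\phi(v)\xi)=i[\phi(v),\phi(u)]$.
\end{enumerate}

With normal ordering relative to $\Omega$, define the following forms on $\DS\times\DS$:
\begin{equation}\label{eq:h}
  \rho=\frac12\sum_{i=0}^3\normord{(\partial_i\phi)^2}+\frac{m^2}{2}\,\normord{\phi^2},
  \qquad
  h(x)=\begin{cases}\rho(x)&\text{in case (T)},\\
  x^1\rho(x)+\varepsilon x^0\,\normord{\partial_0\phi\,\partial_1\phi}(x)&\text{in case (R)}.\end{cases}
\end{equation}
These are the energy density and the boost density. We allow either sign $\varepsilon=\pm1$, so that index conventions play no role. The Liouvillian density, averaged with a real test function $f$, is the form
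\begin{equation}\label{eq:ell}
  (\psi,\ell(f)\psi)=(\psi,h(f)\psi)-(J\psi,h(f)J\psi),\qquad\psi\in\DS .
\end{equation}
The two cases of the next theorem are Theorems~4.2 and 5.1 of \cite{BCS25}.

\begin{theorem}\label{thm:main}
In case (T) or (R), let $g\in\ccs(\spt)$ be real-valued and not identically zero. Then $\ell(g^2)$, as a form on $\Pol\Omega\times\Pol\Omega$, fulfills a nontrivial quantum $L^4(\M,\Omega)$ inequality.
\end{theorem}
\begin{proof}
The domain $\Pol\Omega$ is contained in $L^4$ and dense in $\Hil$ by Lemma~\ref{lem:poly} below. Proposition~\ref{prop:squares} provides linear fields $X_s\in\Pol$ for which \eqref{eq:idea} holds and $c\coloneqq\int\|X_s^\dagger X_s\Omega\|\,\di s$ is finite. Estimating $\|X_sJ\psi\|^2$ by Lemma~\ref{lem:poly}(a), we obtain
\begin{equation}\label{eq:main}
  (\psi,\ell(g^2)\psi)\ge\int\|X_s\psi\|^2\,\di s-c\,\|\psi\|_4^2,\qquad\psi\in\Pol\Omega .
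\end{equation}
The first term is nonnegative, which proves the lower bound. It is not bounded by any multiple of $\|\psi\|_4^2$, by Proposition~\ref{prop:nontriv}, so there is no upper bound.
\end{proof}

\subsection{Field polynomials}

We first apply Lemma~\ref{lem:affil} to polynomials in the field.

\begin{lemma}\label{lem:poly}
\begin{enumerate}[(a)]
\item $\Pol\Omega\subset L^4$, and for $P\in\Pol$ and $\psi\in\Pol\Omega$,
\begin{equation*}
  \|P\Omega\|_4^2\le\|P^\dagger P\Omega\|,\qquad\|PJ\psi\|^2\le\|P^\dagger P\Omega\|\,\|\psi\|_4^2 .
\end{equation*}
\item For real $u\in\ccs(\spt)$, there are $\psi_n\in\Pol\Omega$ with $\psi_n\to e^{i\phi(u)}\Omega$ in $\Hil$ and $\limsup_n\|\psi_n\|_4\le1$. In particular, $\Pol\Omega$ is dense in $\Hil$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $\mathcal E\supset\DS$ be the common domain of all finite products of the selfadjoint operators $\phi(u)$. Every $B\in\M'$ commutes with $e^{it\phi(u)}$, so $B\phi(u)\subset\phi(u)B$. Hence $B$ preserves $\mathcal E$ and commutes there with $P$, written as a polynomial in the $\phi(u)$. On $\mathcal E$, the operator $P$ is closable because its adjoint extends $P^\dagger$. Its closure $A$ is thus affiliated with $\M$, and so is the selfadjoint extension $T=A^*A$ of $P^\dagger P$. Since $\Omega,J\psi\in\DS\subset\dom T$, Lemma~\ref{lem:affil} gives the claims.

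(b) Let $p_n$ be the $n$th Taylor polynomial of $e^{it}$, and set $\psi_n=p_n(\phi(u))\Omega$. With $\gamma$ the Gaussian distribution of $\phi(u)$, part (a) gives $\|\psi_n\|_4^4\le\int|p_n|^4\,\di\gamma$. Both limit statements follow by dominated convergence, since $|p_n(t)|\le e^{|t|}$. The coherent vectors span a dense subspace because $\Omega$ is cyclic.
\end{proof}

\subsection{The density as a difference of squares}

In both examples, the averaged density can be written as
\begin{equation}\label{eq:wick}
  h(g^2)=\sum_{j=0}^4\int w_j(x)^2\,\normord{(D_j\phi)^2}(x)\,\di^4x
\end{equation}
with real $w_j\in\ccs(\spt)$. In case (T), take $(D_0,\dots,D_4)=(\partial_0,\dots,\partial_3,m)$ and $w_j=g/\sqrt2$. In case (R), keep $D_2,D_3,D_4$ and take
\begin{equation*}
  D_{0,1}=\partial_0\pm\partial_1,\qquad w_{0,1}=\tfrac12\,g\sqrt{x^1\pm\varepsilon x^0},\qquad w_2=w_3=w_4=g\sqrt{x^1/2};
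\end{equation*}
the square roots are smooth on $\rw$. For $s=(j,q)$ with $q\in\R^4$, define the linear field
\begin{equation}
  X_s=X_{j,q}\coloneqq\int w_j(x)\,e^{iq\cdot x}\,D_j\phi(x)\,\di^4x\ \in\Pol,\qquad\text{so that}\quad X_{j,q}^\dagger=X_{j,-q}.
\end{equation}
We abbreviate $\int\di s\coloneqq2(2\pi)^{-4}\sum_j\int_{q^0>0}\di^4q$.

\begin{proposition}\label{prop:squares}
For $f=g^2$ and $\psi\in\DS$, the identity \eqref{eq:idea} holds, and both of its integrals are finite. Moreover,
\begin{equation}\label{eq:three}
  \int\|X_s\Omega\|^2\,\di s<\infty,\qquad
  \int\|X_s^\dagger\Omega\|^2\,\di s=\infty,\qquad
  \int\|X_s^\dagger X_s\Omega\|\,\di s<\infty .
\end{equation}
\end{proposition}
\begin{proof}
Fix $j$ and suppress it. With $\hat w(k)=\int e^{ik\cdot x}w(x)\,\di^4x$ and $De^{ik\cdot x}=d(k)e^{ik\cdot x}$, we have
\begin{equation}\label{eq:a}
  a(q)^2\coloneqq\|X_q\Omega\|^2=\int|\hat w(k+q)|^2\,|d(k)|^2\,\di\mu(k).
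\end{equation}
As $\hat w$ is a Schwartz function and $\mu$ is tempered, $a$ is polynomially bounded. We claim that it decreases rapidly on the half-space $q^0\ge0$. Let $|\cdot|$ denote the Euclidean norm. For $k$ on the upper sheet, $|k|\le2k^0\le2|k+q|$, and hence $|q|\le3|k+q|$. This gives, for every $N$,
\begin{equation*}
  |\hat w(k+q)|\le C_N(1+|q|)^{-N}(1+|k|)^{-N}.
\end{equation*}
For $k$ on the lower sheet, the same bound holds with $(1+|k|)^{N}$ as the last factor, and there $\mu$ decays exponentially or vanishes. The claim follows, and with it the first part of \eqref{eq:three}.

The integral of \eqref{eq:a} over all $q\in\R^4$ equals $\|\hat w\|_{L^2}^2\int|d|^2\,\di\mu$, which is infinite for $j=4$. The divergence must come from $q^0<0$, and this is the second part. The third follows from Wick's theorem,
\begin{equation*}
  \|X_q^\dagger X_q\Omega\|^2=a(q)^4+|(X_q^\dagger\Omega,X_q\Omega)|^2+a(q)^2a(-q)^2\le a(q)^2\big(a(q)^2+2a(-q)^2\big),
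\end{equation*}
since the right-hand side decreases rapidly for $q^0\ge0$.

Now let $\psi\in\DS$ and $G(x,y)\coloneqq w(x)w(y)\,(\psi,\normord{D\phi(x)D\phi(y)}\,\psi)$. The matrix element is a finite sum of Fourier integrals of Schwartz functions over the mass shell, so $G$ is smooth. It is also symmetric and compactly supported. Thus $z\mapsto\int G(x,x+z)\,\di^4x$ is an even test function, with Fourier transform
\begin{equation*}
  q\mapsto(\psi,\normord{X_q^\dagger X_q}\,\psi)=\|X_q\psi\|^2-\|X_q\Omega\|^2\|\psi\|^2 .
\end{equation*}
Fourier inversion at $z=0$, summed over $j$, yields the absolutely convergent integral
\begin{equation}\label{eq:hsq}
  (\psi,h(g^2)\psi)=\int\big(\|X_s\psi\|^2-\|X_s\Omega\|^2\|\psi\|^2\big)\,\di s .
\end{equation}
In particular $\int\|X_s\psi\|^2\,\di s<\infty$. Subtracting \eqref{eq:hsq} with $J\psi$ in place of $\psi$ gives \eqref{eq:idea}.
\end{proof}

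\subsection{Violation of upper bounds}

It remains to test the positive term in \eqref{eq:main} on approximate coherent states.

\begin{proposition}\label{prop:nontriv}
There is no constant $C$ such that $\int\|X_s\psi\|^2\,\di s\le C\|\psi\|_4^2$ for all $\psi\in\Pol\Omega$.
\end{proposition}
\begin{proof}
Suppose that $C$ is such a constant. For real $u\in\ccs(\spt)$, let $\xi=e^{i\phi(u)}\Omega$, and take $\psi_n\to\xi$ from Lemma~\ref{lem:poly}(b). By fact (iii), applied to the real and imaginary parts of $X_s$,
\begin{equation*}
  \|X_s\psi_n\|\ge|(\xi,X_s\psi_n)|=|(X_s^\dagger\xi,\psi_n)|\xrightarrow{n\to\infty}|(\xi,X_s\xi)|=\big|[X_s,\phi(u)]\big| .
\end{equation*}
Fatou's lemma gives $\int|[X_s,\phi(u)]|^2\,\di s\le C$. This holds for all multiples of $u$, so the integral vanishes. The integrand is continuous in $q$, so each $X_s$ commutes with every $\phi(u)$, and therefore with $X_s^\dagger$. But then $\|X_s\Omega\|=\|X_s^\dagger\Omega\|$ for all $s$, contradicting \eqref{eq:three}.
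\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Conclusions}\label{sec:concl}

For the free field, the Liouvillian density is the difference \eqref{eq:idea} of two positive forms that are exchanged by $J$. The $L^4$ norm controls one of them and fails to control the other. The model enters only through the sum of squares \eqref{eq:wick} and the decay of \eqref{eq:a} on a half-space, which is why the two examples need no separate treatment. The argument also gives an explicit constant $c$ in the lower bound.

The paper \cite{BCS25} contains further results: that $\ell$ is a local field which integrates to the Liouvillian, that local densities can be lifted from the vacuum sector, and that there is no lower $L^2$ bound. These are separate statements, which we have neither used nor reproved.

\appendix

\section{Exponents below 4}\label{app:lp}

For $2<p<\infty$, the space $L^p(\M,\Omega)$ is the complex interpolation space, with parameter $2/p$, between $\M\Omega$ (normed by $\|A\Omega\|_\infty=\|A\|$) and $\Hil$ \cite{Kos84}, \cite[Sec.~2]{Jen21}. For $p\le4$ it contains $L^4$ continuously. The identity \eqref{eq:idea} yields the following strengthening of the lower bound.

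\begin{proposition}
Theorem~\ref{thm:main} holds with $L^p$ in place of $L^4$, for every $2<p\le4$.
\end{proposition}
\begin{proof}
An upper $L^p$ bound would imply an upper $L^4$ bound, so only the lower bound needs proof. Set $\theta=1-2/p$. For a projection $E\in\M$, the linear map $JEJ$ into $\Hil$ has norm at most $1$ on $\Hil$. On $\M\Omega$ it has norm at most $\|E\Omega\|$, since $JEJA\Omega=AJE\Omega$. By interpolation, $\|EJ\psi\|\le\|E\Omega\|^\theta\|\psi\|_p$.

Let $T\affil\M$ be the positive selfadjoint extension of $X_s^\dagger X_s$ from the proof of Lemma~\ref{lem:poly}, and let $F_\lambda$ be its spectral projection for $(\lambda,\infty)$. Fix an integer $n\ge1/\theta$ and put $\tau_s=\|T^n\Omega\|^{1/n}$. Chebyshev's inequality gives $\|F_\lambda\Omega\|^{2\theta}\le\min\{1,(\tau_s/\lambda)^2\}$. Hence, for $\psi\in\Pol\Omega$,
\begin{equation*}
  \|X_sJ\psi\|^2=\int_0^\infty\|F_\lambda J\psi\|^2\,\di\lambda\le2\tau_s\,\|\psi\|_p^2 .
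\end{equation*}
In the Wick expansion of $\tau_s^{2n}=(\Omega,(X_s^\dagger X_s)^{2n}\Omega)$, the rightmost field contributes a factor $a(q)$ to the estimate of each term. So $\tau_s^{2n}\le(4n-1)!!\,a(q)\,(a(q)+a(-q))^{4n-1}$, and $\tau_s$ decreases rapidly for $q^0\ge0$. Now \eqref{eq:idea} gives $(\psi,\ell(g^2)\psi)\ge-2\|\psi\|_p^2\int\tau_s\,\di s$ with a finite integral.
\end{proof}

\end{document}
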